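\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\CC}{\mathcal C}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title[A proportionality principle for quantum invariants]{Growth of coloured Jones and Turaev--Viro invariants: a proportionality principle from towers of cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exponential growth of Turaev--Viro invariants along a sequence of spherical fusion categories. The main result shows that, on approximate coverings of fibred hyperbolic $3$-manifolds, the maximal growth rate is a constant times the volume, and that this constant does not depend on the manifold. The same constant bounds the growth of the invariants of every fibred hyperbolic manifold. For the categories which give the coloured Jones polynomials we draw two conclusions. First, every hyperbolic $3$-manifold has approximate coverings which attain, in the limit, at least the growth predicted by the volume conjecture. Secondly, the coloured Jones polynomials of a fibred hyperbolic link grow at most at $v_8/v_3\approx 3.61$ times the predicted rate.
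\end{abstract}
\maketitle

\section{Introduction}
The coloured Jones polynomials are defined by representation theory, and a central problem is to find the geometry that they contain. Following Lawrence and Bigelow, Anghel \cite{An} obtained them, together with the coloured Alexander polynomials, from one intersection pairing in a covering of a configuration space. On the geometric side, the conjectures of Kashaev \cite{Ka}, Murakami--Murakami \cite{MM} and Chen--Yang \cite{CY} predict that their values at roots of unity grow at a rate given by the hyperbolic volume. The known cases rest on formulas for particular families of manifolds. This leads to the following questions.
\begin{itemize}
\item {\bf Question 1} Is there a reason for the volume to appear which does not depend on formulas for the $6j$-symbols?
\item {\bf Question 2} Can a growth estimate for one manifold be transported to an unrelated manifold?
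\end{itemize}
We answer both positively, after a stabilisation by approximate coverings. The volume conjecture itself is not proved here; subsection \ref{SS:Q} says what is missing.

\subsection{Description of the topological tools}
All hyperbolic manifolds are connected, oriented, three dimensional and of finite volume. We use the following objects.
\begin{enumerate}
\item A \emph{moderate} sequence $\CC=(\CC_r)$ of spherical fusion categories. Its ranks grow subexponentially in $r$, and its $6j$-symbols have a finite exponential growth rate $\tau$ (definition \ref{D:mod}).
\item The exponential growth rate $g(X)$ of the Turaev--Viro state sums of a triangulated space $X$, maximised over boundary labels (definition \ref{D:g}). For a hyperbolic manifold,
$$g(M)=\limsup_{r\to\infty}\tfrac1r\log^+|TV_{\CC_r}(M)|.$$
\item \emph{Pieces} over $M$. These are triangulated spaces $X$ of bounded geometry which are immersed in $M$ (definition \ref{D:piece}). We write $b(X)$ for the number of tetrahedra along the boundary, and regard $X$ as an approximate covering when $b(X)/\Vol(X)$ is small.
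\end{enumerate}
The \emph{stable growth density} of $M$ is
\begin{equation}\label{eq:gamma}
\gamma(M)=\lim_{\epsilon\to0}\ \sup\Big\{\frac{g(X)}{\Vol(X)}\ :\ X\text{ a piece over }M,\ \ b(X)\le\epsilon\Vol(X)\Big\}.
\end{equation}
We denote by $v_3$ and $v_8$ the volumes of the regular ideal tetrahedron and octahedron.

\begin{theorem}[Proportionality principle]\label{THEOREM}
For each moderate sequence $\CC$ there is a constant $\gamma_\CC\in[0,\tau/v_3]$ with the following properties.
\begin{enumerate}
\item If $M$ is a fibred hyperbolic manifold, closed or cusped, then $\gamma(M)=\gamma_\CC$.
\item For such a manifold, $g(M)\le\gamma_\CC\Vol(M)$.
\item For every hyperbolic manifold, $\gamma(M)\ge\gamma_\CC$, and $\gamma_\CC$ is the minimum of $\gamma(M')$ over the finite coverings $M'$ of $M$.
\end{enumerate}
\end{theorem}

In particular, exponential growth for one fibred hyperbolic manifold forces at least the same growth per unit volume on approximate coverings of all hyperbolic manifolds.

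\subsection{Consequences for the coloured Jones polynomials}
For odd $r$, let $\CC_r$ be the $U_q(sl(2))$ category at $q=e^{2\pi i/r}$, and let $TV_r$ be its invariant. The conjecture of \cite{CY} states that $\frac{2\pi}{r}\log|TV_r(M)|\to\Vol(M)$.

\begin{corollary}[Stable lower bound and fibred upper bound]\label{C:Jones}
For this sequence,
$$1\le 2\pi\gamma_\CC\le v_8/v_3.$$
Hence $2\pi\gamma(M)\ge1$ for every hyperbolic manifold. If $M$ is fibred, then
$$\limsup_{r}\frac{2\pi}{r}\log|TV_r(M)|\le\frac{v_8}{v_3}\Vol(M).$$
If $L\subset S^3$ is a fibred hyperbolic link, then for any multi-colours $\mathbf N(r)$ with entries at most $(r-1)/2$,
$$\limsup_r\frac{4\pi}{r}\log\big|J_{L,\mathbf N(r)}(e^{4\pi i/r})\big|\le\frac{v_8}{v_3}\Vol(S^3\setminus L).$$
\end{corollary}

For knots, the last inequality is a bound on the corresponding specialisation of the intersection pairing of \cite{An}.

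\subsection{Relation to earlier work}
Detcherry and Kalfagianni \cite{DK} bounded the growth of $TV_r$ by a very large universal multiple of the Gromov norm, without any fibring hypothesis. Belletti, Detcherry, Kalfagianni and Yang \cite{BDKY} found the sharp growth of the $6j$-symbols. Corollary \ref{C:Jones} uses their bound, the computation for the figure-eight knot from \cite{DKY}, and a result of Francaviglia, Frigerio and Martelli \cite{FFM} on efficient triangulations.

Our method combines three known ideas.
\begin{itemize}
\item A state sum is the trace of the operator attached to an infinite cyclic covering. This is the Turaev--Viro endomorphism studied by Gilmer \cite{Gi}.
\item Two lattices can be compared through the action of one on the homogeneous space of the other. This goes back to the proportionality principle of Gromov and Thurston, and was used for stable invariants by L\"oh and Pagliantini \cite{LP}.
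\item Measure preserving actions of free groups are approximated by finite actions (Bowen \cite{Bo}, Kechris \cite{Ke}).
\end{itemize}
The difficulty is that we have no inequality between the state sums of a manifold and those of an arbitrary finite covering. We prove one for long portions of infinite cyclic coverings. Then we show that, over a fibred manifold, iterating this operation approximates every finite covering, including the non-solvable ones.

\subsection{Question -- towards the volume conjecture}\label{SS:Q}
We expect that $2\pi\gamma_\CC=1$ in Corollary \ref{C:Jones}, but we do not prove it. By Theorem \ref{THEOREM}, the inequality $2\pi\gamma(M_0)\le1$ for any single hyperbolic manifold $M_0$ would give this equality, and with it the upper bound in the Chen--Yang conjecture for all fibred manifolds. Our lower bound concerns approximate coverings of $M$, and gives no lower bound for $TV_r(M)$ itself.

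\subsection*{Structure of the paper}
Section \ref{S:not} fixes the notations and Section \ref{S:sum} presents the state sums. In Section \ref{S:tow} we study towers of cyclic coverings. Section \ref{S:uni} defines the pieces. In Section \ref{S:tr} we transport pieces from one manifold to another. Section \ref{S:pf} contains the proofs of Theorem \ref{THEOREM} and Corollary \ref{C:Jones}.

\section{Notations}\label{S:not}
\begin{notation}[Complexes]
A \emph{complex} $X$ is a finite set of oriented tetrahedra, some of whose faces are glued in pairs by orientation reversing affine maps. No edge is identified with its reverse. The unglued faces are called \emph{free}, and some vertices may be declared \emph{ideal}.

An edge is \emph{interior} if its link is a circle. A tetrahedron is \emph{peripheral} if it has a non-interior edge, or a non-ideal vertex whose link is not a sphere. We write $|X|$ for the number of tetrahedra and $b(X)$ for the number of peripheral ones.
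\end{notation}

A triangulation of a hyperbolic manifold $M$ means a triangulation, possibly singular, of its end compactification. The ends are the ideal vertices.

\begin{notation}[Complexes over a triangulation]
A complex $X$ \emph{lies over} a triangulation $T$ if each tetrahedron of $X$ is identified with one of $T$, compatibly with the gluings and the ideal vertices, so that the link of each interior edge is mapped with degree one. The \emph{multiplicity} of a tetrahedron of $T$ is the number of its preimages.
\end{notation}

In this situation a closed link of a non-ideal vertex covers a sphere, so it is a sphere. Thus $X\to T$ is a local homeomorphism at all non-ideal points of non-peripheral tetrahedra.

\begin{notation}[Cocycles]
A \emph{cocycle} on $X$ with values in a group assigns an element $c(f)$ to each glued face $f:t\to t'$ with a direction of crossing. Reversing the direction inverts $c(f)$, and the product around each interior edge is trivial.
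\end{notation}

\section{State sums}\label{S:sum}
We recall the construction of \cite{TV,BW}. Consider a spherical fusion category over $\mathbb C$, with simple objects $a$ of dimensions $d_a$. The multiplicity space $H(a,b,c)=\operatorname{Hom}(1,a\otimes b\otimes c)$ depends only on the cyclic order of the labels, and it is dual to $H(c^*,b^*,a^*)$. A tetrahedron with labelled edges gives a tensor in the four multiplicity spaces of its faces, called its $6j$-symbol.

\begin{definition}[Moderate sequences]\label{D:mod}
Let $(\CC_r)$ be indexed by an infinite set of positive integers. It is \emph{moderate} if its multiplicity spaces are given Hermitian norms, compatible with cyclic symmetry and duality, such that:
\begin{enumerate}
\item the number of simple objects, the dimensions of the multiplicity spaces, and the numbers $|d_a|^{\pm1}$ and $|\dim\CC_r|^{\pm1}$ are at most $e^{o(r)}$;
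\item $\tau:=\limsup_r\frac1r\log^+\max\|6j\|$ is finite.
\end{enumerate}
\end{definition}

We fix such a sequence. A \emph{universal} constant is one which depends at most on $\tau$.

\begin{definition}[Growth rate]\label{D:g}
Let $\lambda$ be a labelling of the non-interior edges of a complex $X$. For each extension of $\lambda$ to all edges, contract the $6j$-symbols along the glued faces and multiply by the dimensions of the labels of the interior edges. The sum over all extensions is a tensor $Z_r(X,\lambda)$ in the multiplicity spaces of the free faces. We put
$$g(X)=\limsup_r\tfrac1r\log^+\max_\lambda\|Z_r(X,\lambda)\|.$$
\end{definition}

We have omitted the usual factors at the vertices, which are subexponential. We use the invariance of the state sum in the following form \cite{TV,BW}. If two complexes are PL homeomorphic by a map which is the identity on the free faces, then their state sums agree up to a fixed power of $\dim\CC_r$, so they have the same $g$. Singular vertices are allowed: by the relative Alexander theorem, the statement reduces to stellar subdivisions of interior edges, faces and tetrahedra, which are identities between state sums of balls.

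In particular $g(T)=g(M)$ for each triangulation $T$ of $M$.

\begin{lemma}[Deleting tetrahedra]\label{L:del}
If $Y$ is obtained from $X$ by deleting $s$ tetrahedra and ungluing any number of faces, then $g(X)\le g(Y)+\tau s$. In particular $g(X)\le\tau|X|$.
\end{lemma}
\begin{proof}
The tensor $Z_r(X,\lambda)$ is a sum of $e^{o(r)}$ terms. Each term is a contraction of some $Z_r(Y,\lambda')$ with $s$ $6j$-symbols, times boundedly many factors $d_a$. The contracted spaces have dimension $e^{o(r)}$.
\end{proof}

\begin{lemma}[Partial retriangulation]\label{L:re}
Let $U\subset X$ be a union of non-peripheral tetrahedra, subdivided into PL cells, with at most $A$ cells in each tetrahedron. Let $Y$ be a complex formed by PL tetrahedra in $U$ which have disjoint interiors and meet along faces, edges and vertices. Suppose that:
\begin{itemize}
\item each tetrahedron of $Y$ is a union of at most $A$ cells;
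\item each edge and each non-ideal vertex of $Y$ has at most $A$ incident tetrahedra, counted with multiplicity;
\item all but $s$ tetrahedra of $X$ are covered by $Y$.
\end{itemize}
Then $b(Y)\le Cs$ and $g(X)\le g(Y)+Cs$, where $C$ depends only on $A$ and $\tau$.
\end{lemma}
\begin{proof}
Let $J$ be the closure of the complement of $Y$. It lies in $s$ tetrahedra of $X$. The given subdivision, together with the simplices outside $U$, decomposes $J$ into $O(s)$ cells.

Each free face of $Y$ contains a $2$-cell of $J$, so $Y$ has $O(s)$ free faces. A peripheral tetrahedron of $Y$ has an edge or a non-ideal vertex on a free face. Hence $b(Y)=O(s)$.

Now decompose $X$ into the cells of $J$ and the tetrahedra of $Y$, where the free faces and non-interior edges of $Y$ are subdivided as in $J$. In order of increasing dimension, replace each cell which is not a simplex by the cone on its boundary. This changes neither the free faces of $X$ nor the non-peripheral tetrahedra of $Y$, and the resulting triangulation has $O(s)$ other tetrahedra.

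Let $Y^\circ$ be the complex of non-peripheral tetrahedra of $Y$. To compare with $Y$ rather than $Y^\circ$, we modify the construction in a thin collar of the free faces of $Y$, pinched at the vertices. Shrink $Y$ to the complement of this collar, keeping its triangulation. Decompose the collar into one cell over each free face and one over each non-interior edge of $Y$, and cone as above. We obtain a triangulation of $X$, with the same free faces, which consists of a copy of $Y$ and $O(s)$ further tetrahedra. Invariance and Lemma \ref{L:del} give the inequality.
\end{proof}

\begin{corollary}[Change of the base triangulation]\label{C:base}
Let $T,T'$ be triangulations of the same hyperbolic manifold. There is a constant $C=C(T,T')$ such that for each complex $X$ over $T$ there is a complex $Y$ over $T'$ with
$$g(X)\le g(Y)+Cb(X),\qquad b(Y)\le Cb(X),$$
all of whose multiplicities are within $Cb(X)$ of $|X|/|T|$.
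\end{corollary}
\begin{proof}
After a homeomorphism, $T$ and $T'$ have a common subdivision. Pull it back to the union $U$ of the non-peripheral tetrahedra of $X$, and let $Y$ consist of all lifts to $U$ of tetrahedra of $T'$.

A tetrahedron of $T'$, without its ideal vertices, is simply connected and consists of boundedly many simplices of the subdivision. So it lifts, simplex by simplex, from any starting point which is more than a fixed number of face crossings away from the peripheral tetrahedra. Hence $Y$ covers all but $O(b(X))$ tetrahedra, and Lemma \ref{L:re} applies.

The multiplicities in $X$ of two adjacent tetrahedra of $T$ differ by at most $4b(X)$. Since $T$ is connected, they are all $|X|/|T|+O(b(X))$. The same then holds for $Y$.
\end{proof}

\section{Towers of cyclic coverings}\label{S:tow}
\subsection{The inequality for one cyclic covering}
\begin{definition}[Slabs and towers]
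Let $\psi$ be a $\Z$-valued cocycle on $X$. The \emph{slab} $X(\psi,n)$ has tetrahedra $(t,k)$ with $0\le k<n$. For each glued face $f:t\to t'$, we glue $(t,k)$ to $(t',k+\psi(f))$ whenever both exist.

A \emph{tower} over $X$ is obtained by taking slabs repeatedly. Its \emph{degree} is the product of the integers $n$.
\end{definition}

If $X$ lies over $T$, then so does every tower over $X$.

\begin{proposition}[Growth increases in slabs]\label{P:slab}
We have
$$g(X(\psi,n))\ge n\,g(X),\qquad b(X(\psi,n))\le n\,b(X)+O(1),$$
where the last term does not depend on $n$.
\end{proposition}
\begin{proof}
We regard the state sum as a tensor network on the dual graph of $X$. The index on a face consists of its three edge labels and a vector from an orthonormal basis of its multiplicity space, with dual bases on the two sides. The tensor of a tetrahedron is its $6j$-symbol if the edge labels of its faces agree, and zero otherwise. The factor $d_a$ of each interior edge is included in one incident tetrahedron. Each index takes $e^{o(r)}$ values.

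For given $r$, fix the indices on the free faces so that the value $z_r$ of the network has maximal modulus. Then $g(X)=\limsup\frac1r\log^+|z_r|$.

Direct each glued face $f$ so that $\psi(f)\ge0$, and cut its dual edge at $\psi(f)$ points, with identity matrices between consecutive cuts. The cut network is an endomorphism $W_r$ of a space of dimension $D_r=e^{o(r)}$, and $z_r=\operatorname{tr}W_r$. If $\rho$ denotes the spectral radius, then
\begin{equation}\label{eq:trace}
|z_r|^n\le D_r^{\,n}\,\rho(W_r)^n=D_r^{\,n}\,\rho(W_r^n)\le D_r^{\,n+1}\max_{i,j}|(W_r^n)_{ij}|.
\end{equation}

The matrix $W_r^n$ is computed by $n$ consecutive copies of the cut network. So each of its non-zero entries is a value of the lifted network on $X(\psi,n)$, with some indices on the free faces.

An interior edge of the slab has degree one over an interior edge of $X$, so it carries exactly one factor $d_a$. A non-interior edge carries boundedly many such factors, and its label is fixed by the indices on the free faces. Hence the entry is a coordinate of some $Z_r(X(\psi,n),\lambda)$, up to a factor $e^{o(r)}$. Letting $r\to\infty$ in \eqref{eq:trace}, with $n$ fixed, gives the first inequality.

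If $t$ is not peripheral, then $\psi$ has a primitive on the link of each edge and each non-ideal vertex of $t$. So $(t,k)$ is not peripheral, unless $k$ is within a bounded distance of $0$ or $n$. This gives the second inequality.
\end{proof}

We say that a tower $X'$ of degree $d$ has \emph{loss} $\epsilon$ if $b(X')\le d\,(b(X)+\epsilon)$. Every tower satisfies
\begin{equation}\label{eq:tower}
g(X')\ge d\,g(X),\qquad |X'|=d\,|X|.
\end{equation}
The loss can be made arbitrarily small by choosing the successive integers $n$ large.

\subsection{Fibred manifolds and free holonomy}
Let $X$ lie over a triangulation of a finite covering of $M=\Gamma\backslash\HH$. Choose a lift $\tilde t$ to $\HH$ of the image in $M$ of each tetrahedron $t$ of $X$. For a glued face $f:t\to t'$, let $c(f)\in\Gamma$ be the element such that $c(f)\tilde t'$ is adjacent to $\tilde t$ along $f$. This is the \emph{holonomy cocycle}.

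\begin{lemma}\label{L:free}
If $M$ is fibred, then $X$ has towers of arbitrarily small loss on which, for suitable lifts, the holonomy takes values in a finitely generated free subgroup of $\Gamma$.
\end{lemma}
\begin{proof}
Suppose that $c$ takes values in a subgroup $\Gamma_1$ which has an epimorphism $\chi:\Gamma_1\to\Z$, and choose $u$ with $\chi(u)=1$. On $X(\chi\circ c,n)$, take $u^k\tilde t$ as the lift of $(t,k)$. The holonomy becomes $u^kc(f)u^{-k-\chi(c(f))}$, which lies in $\ker\chi$.

Apply this to the fibration. The holonomy now lies in the group of the fibre, which is free if $M$ has cusps. If the fibre is closed, apply it again to any epimorphism from the surface group to $\Z$. Its kernel is the group of an open surface, so it is free. Finally, the holonomy takes only finitely many values.
\end{proof}

\subsection{Approximating arbitrary finite coverings}
\begin{proposition}\label{P:sec}
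Let $c$ be a cocycle on $X$ with values in a finitely generated free group $F$, which acts on the right on a finite set $\Omega$. Fix $\epsilon>0$, and a subset $K_t\subset\Omega$ for each tetrahedron $t$ of $X$.

Then there are a tower $p:X'\to X$, of degree $d$ and loss $\epsilon$, and a map $\omega$ from the tetrahedra of $X'$ to $\Omega$ such that:
\begin{enumerate}
\item $\omega(t')=\omega(t)\,c(p(f))$ for all but $\epsilon d$ glued faces $f:t\to t'$ of $X'$;
\item $\omega(t)\in K_{p(t)}$ for at most $d\sum_{u\in X}|K_u|/|\Omega|$ tetrahedra $t$ of $X'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Q$ be the image of $F$ in the permutation group of $\Omega$, and let $m=|Q|$. We write $\bar w\in Q$ for the image of $w\in F$, and fix a free basis of $F$.

\smallskip\noindent{\bf Step I -- Cyclic coverings of graphs.}
We construct finite right $F$-sets $V_j$ and maps $\sigma_j:V_j\to Q$. For $v\in V_j$ and a basis element $x$, define the \emph{defect}
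$$a_j(v,x)=\sigma_j(v)\,\bar x\,\sigma_j(vx)^{-1}\in Q.$$
Let $\theta_j$ be the proportion of pairs $(v,x)$ with non-trivial defect. We start with a point $V_0$ and $\sigma_0=1$, and stop if $\theta_j=0$.

Let $s\ne1$ be the most frequent non-trivial defect on $V_j$. Put $\psi_j(v,x)=1$ if $a_j(v,x)=s$, and $\psi_j(v,x)=0$ otherwise. Since $F$ is free, this extends to a map $\psi_j:V_j\times F\to\Z$ with
$$\psi_j(v,ww')=\psi_j(v,w)+\psi_j(vw,w').$$
Define
$$V_{j+1}=V_j\times\Z/m,\qquad (v,k)w=(vw,\,k+\psi_j(v,w)),\qquad \sigma_{j+1}(v,k)=s^k\sigma_j(v).$$
The new defect is
$$a_{j+1}((v,k),x)=s^k\,a_j(v,x)\,s^{-k-\psi_j(v,x)}.$$
It is trivial when $a_j(v,x)$ equals $1$ or $s$. So $\theta_{j+1}\le(1-1/m)\theta_j$, and $\theta_j\to0$.

\smallskip\noindent{\bf Step II -- Pulling back to $X$.}
We construct towers $X_j$ over $X$, and maps $v_j$ from their tetrahedra to $V_j$, with two properties. First, $v_j(t')=v_j(t)c(f)$ for every glued face, where $c$ also denotes the pulled back cocycle. Secondly, the tetrahedra above any tetrahedron of $X$ are equidistributed in $V_j$.

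Start with $X_0=X$. Given $X_j$, the formula $\psi(f)=\psi_j(v_j(t),c(f))$ defines a $\Z$-valued cocycle, because $c$ is a cocycle. Take a large multiple $n$ of $m$, and put
$$X_{j+1}=X_j(\psi,n),\qquad v_{j+1}(t,k)=(v_j(t),\ k\bmod m).$$
Both properties persist.

Stop at a large $j$, and put $X'=X_j$ and $\sigma=\sigma_j\circ v_j$. The equality $\sigma(t')=\sigma(t)\overline{c(f)}$ can fail only if the path which spells the word $c(f)$ from $v_j(t)$ meets a non-trivial defect. There are finitely many words $c(f)$, and they do not depend on $j$. By equidistribution, the number of failures is $O(\theta_jd)$. This is at most $\epsilon d$ for large $j$.

\smallskip\noindent{\bf Step III -- Choice of a base point.}
For $\omega_0\in\Omega$, put $\omega(t)=\omega_0\sigma(t)$. Property (1) holds for every $\omega_0$. If $\omega_0$ is uniformly distributed, then so is each $\omega(t)$. Hence the average number of tetrahedra in (2) equals the stated bound, and some $\omega_0$ satisfies it.
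\end{proof}

\section{Uniform triangulations and approximate coverings}\label{S:uni}
\begin{definition}[Uniform triangulations]
A geodesic triangulation of a hyperbolic manifold $M'$ is \emph{uniform} if:
\begin{itemize}
\item its non-ideal vertices are at mutual distance at least $1$;
\item each tetrahedron is compact of diameter at most $2$, or has one ideal vertex;
\item the injectivity radius is at least $10$ on the compact tetrahedra.
\end{itemize}
It is \emph{$\eta$-uniform} if, in addition, the number of non-compact tetrahedra and the volume of their $20$-neighbourhood are both at most $\eta\Vol(M')$.
\end{definition}

By a packing argument, a ball of given radius in $\HH$ meets a universally bounded number of lifts of compact tetrahedra.

\begin{lemma}\label{L:uni}
For each $\eta>0$, every hyperbolic manifold $M$ has a finite covering with an $\eta$-uniform triangulation. If $M$ is closed, we can take $\eta=0$.
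\end{lemma}
\begin{proof}
Fix disjoint embedded cusp neighbourhoods, and let $M_R$ be the compact manifold obtained by truncating them at a large depth $R$. By residual finiteness, there is a finite covering $M'$ whose injectivity radius is at least $10$ above $M_{R+2}$. Choose a maximal $1$-separated set in the preimage of $M_R$.

We take the Delaunay decomposition of this set together with the removed horoballs, given by the convex hull construction of \cite{EP} with both kinds of vertices. It is dual to the decomposition of $\HH$ according to which of the following functions is smallest: $\cosh d(\cdot,p)$ for a chosen point $p$, or $e^{h}$, where $h$ is the signed distance to a removed horoball.

Inside a removed horoball, its own function is less than $1$, and all the others are at least $1$. Outside the horoballs, the minimum is at most $\cosh1$. So each Delaunay cell has a centre above $M_R$, which is within distance $1$ of its finite vertices and of its horoballs. For large $R$ it has at most one ideal vertex.

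Triangulate the cells by coning, using a total order on the vertices in $M'$. The result is uniform. The non-compact tetrahedra lie within distance $2$ of the removed horoballs. By packing, their number and the volume of their $20$-neighbourhood are $O(e^{-2R})\Vol(M')$, with a constant which depends only on $M$ and its cusp neighbourhoods.
\end{proof}

\begin{definition}[Pieces]\label{D:piece}
A \emph{piece} over $M$ is a non-empty complex $X$, made of compact tetrahedra, which lies over a uniform triangulation of a finite covering of $M$. Its volume is the sum of the volumes of its tetrahedra.
\end{definition}

\begin{lemma}\label{L:count}
Each piece satisfies $|X|\le C(\Vol(X)+b(X))$, with $C$ universal.
\end{lemma}
\begin{proof}
There is a universal $k$ with the following property. If a tetrahedron is more than $k$ face crossings away from the peripheral ones, then each of its vertices is the centre of an embedded hyperbolic ball of radius $3$ in $X$. The balls of radius $1/2$ about these vertices are disjoint, and each of these vertices has boundedly many incident tetrahedra. The number of the other tetrahedra is at most $5^kb(X)$.
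\end{proof}

The compact tetrahedra of an $\eta$-uniform triangulation of $M'$ form a piece with $b\le C\eta\Vol(M')$ and volume at least $(1-\eta)\Vol(M')$. So the sets in \eqref{eq:gamma} are non-empty. By Lemmas \ref{L:del} and \ref{L:count}, the number $\gamma(M)$ is finite.

\section{Transport between two hyperbolic manifolds}\label{S:tr}
\begin{proposition}\label{P:tr}
Let $X$ be a piece over a fibred hyperbolic manifold $M_1$. Let $T_2$ be an $\eta$-uniform triangulation of any hyperbolic manifold $M_2$. For $\delta>0$ put
$$E=C\,(b(X)+\eta|X|)+\delta,$$
where $C$ is a suitable universal constant. Then there are an integer $d\ge1$ and a complex $Y$ over the compact tetrahedra of $T_2$ such that
$$g(Y)\ge d\,(g(X)-E),\qquad b(Y)\le dE,\qquad |\Vol(Y)-d\Vol(X)|\le dE.$$
\end{proposition}

The proof occupies the rest of this section. By Lemma \ref{L:free} and \eqref{eq:tower}, we may assume that the holonomy $c$ of $X$ takes values in a finitely generated free group $F\subset G=PSL_2(\mathbb C)$. From now on $X$, the lifts $\tilde t$ and a basis of $F$ are fixed.

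We write $M_2=\Lambda\backslash\HH$. The group $F$ acts on the right on $\Lambda\backslash G$ and preserves the Haar probability measure $\mu$. We use two parameters: a small number $\epsilon>0$, and a small neighbourhood $N$ of $1\in G$.

\subsection{Step I -- A finite model for the action}
Partition $\Lambda\backslash G$ into sets $A_i$ of equal measure, indexed by a finite set $\Omega$, so that all but $\epsilon|\Omega|$ indices are \emph{small}. Here small means that $A_i\subset y_iN$ for some point $y_i$. To obtain this, cut a compact set of measure greater than $1-\epsilon/2$ into finitely many small sets, and take $|\Omega|$ large.

For a basis element $x$ of $F$, the matrix with entries $|\Omega|\,\mu(A_ix\cap A_j)$ is doubly stochastic. By Birkhoff's theorem, there is a permutation $i\mapsto ix$ of $\Omega$ such that $A_ix\cap A_{ix}\neq\emptyset$ for all $i$. These permutations define an action of $F$ on $\Omega$.

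Let $w$ be one of the finitely many words $c(f)$. If all indices on the path which spells $w$ from $i$ are small, then
\begin{equation}\label{eq:close}
y_i\,w\in y_{iw}\,N',
\end{equation}
where $N'$ is a neighbourhood of $1$ which shrinks to $1$ with $N$.

For a tetrahedron $t$ of $X$, let $K_t$ consist of the indices $i$ such that one of the following holds:
\begin{itemize}
\item $i$ is not small, or the path which spells $c(f)$ from $i$ meets an index which is not small, for some face $f$ leaving $t$;
\item $y_i\tilde t\subset M_2$ comes within distance $15$ of a non-compact tetrahedron of $T_2$.
\end{itemize}
The first kind has proportion $O_X(\epsilon)$. For the second, fix a point $o\in\tilde t$. If $N$ is small enough, then $y\,o$ lies in the $20$-neighbourhood of the non-compact tetrahedra for all $y\in A_i$. The map $y\mapsto y\,o$ sends $\mu$ to the normalised volume of $M_2$. Hence
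$$|K_t|/|\Omega|\le\eta+O_X(\epsilon).$$

\subsection{Step II -- An almost isometric immersion}
Apply Proposition \ref{P:sec} to obtain a tower $p:X'\to X$ of degree $d$ and a map $\omega$. Call a tetrahedron $t$ of $X'$ \emph{bad} if it is peripheral, if it has a face where property (1) fails, or if $\omega(t)\in K_{p(t)}$. The number of bad tetrahedra is at most
\begin{equation}\label{eq:bad}
B=d\,\big(b(X)+\eta|X|+O_X(\epsilon)\big).
\end{equation}

Every other tetrahedron $t$ is mapped isometrically to $M_2$ by identifying it with $\widetilde{p(t)}$ and applying $y_{\omega(t)}$. By \eqref{eq:close}, the maps of two adjacent such tetrahedra differ by an isometry which tends to the identity as $N$ shrinks.

Let $U$ be the union of the tetrahedra whose vertex stars contain no bad tetrahedron. For each vertex $v$ of $U$, let $\Phi(v)$ be its image under the map of one incident tetrahedron. Extend $\Phi$ over each tetrahedron of $U$ by straightening. In the hyperboloid model, this sends the ray through $\sum\lambda_iv_i$ to the ray through $\sum\lambda_i\Phi(v_i)$, using nearby lifts. These extensions agree on common faces, and give a continuous map $\Phi:U\to M_2$.

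The tetrahedra and vertex stars which occur have finitely many isometry types, determined by $X$. A small motion of the vertices of an embedded geodesic star leaves it embedded. So, for $N$ small enough, $\Phi$ is a local homeomorphism on the interior of $U$, and it is $(1+\epsilon)$-bi-Lipschitz on each tetrahedron. This choice of $N$ depends only on $X$ and $\epsilon$, so it can be made before Step I.

\subsection{Step III -- Retriangulation}
The map $\Phi$ is projective on each tetrahedron, and its image meets only compact tetrahedra of $T_2$. So $T_2$ pulls back to a subdivision of $U$ into convex cells. Let $Y$ consist of all lifts under $\Phi$ of tetrahedra of $T_2$ to the interior of $U$. Distinct lifts have disjoint interiors, and $Y$ is a complex over $T_2$.

Both triangulations are uniform. Hence the bounds required in Lemma \ref{L:re} hold with a universal $A$.

There is a universal $k$ such that, if $t$ is more than $k$ face crossings away from the bad tetrahedra, then its $5$-neighbourhood lies in the interior of $U$. A tetrahedron of $T_2$ which meets $\Phi(t)$ is convex and has diameter at most $2$. By path lifting, it lifts to this neighbourhood. Thus $Y$ covers $t$, and the number of tetrahedra which are not covered is $O(B)$.

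Lemma \ref{L:re} and \eqref{eq:tower} now give
$$g(Y)\ge d\,g(X)-CB,\qquad b(Y)\le CB.$$
Since each tetrahedron has volume at most $v_3$, we also have
$$|\Vol(Y)-d\Vol(X)|\le CB+O_X(\epsilon)\,d.$$
Taking $\epsilon$ small in \eqref{eq:bad} concludes the proof of Proposition \ref{P:tr}.\qed

\section{Proofs of the main results}\label{S:pf}
\subsection{Step I -- Independence of the manifold}
Let $M_1$ be fibred and let $M_2$ be arbitrary. Choose pieces $X$ over $M_1$ with
$$b(X)/\Vol(X)\to0,\qquad g(X)/\Vol(X)\to\gamma(M_1).$$
By Lemma \ref{L:count}, $|X|/\Vol(X)$ is bounded. Apply Proposition \ref{P:tr} to $\eta$-uniform triangulations of finite coverings of $M_2$, with $\eta\to0$ and $\delta/\Vol(X)\to0$. Then $E/\Vol(X)\to0$. We obtain pieces $Y$ over $M_2$ with
\begin{equation}\label{eq:Y}
b(Y)/\Vol(Y)\to0,\qquad \liminf g(Y)/\Vol(Y)\ge\gamma(M_1).
\end{equation}
Hence $\gamma(M_1)\le\gamma(M_2)$.

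By symmetry, $\gamma$ takes a single value $\gamma_\CC$ on fibred manifolds, and $\gamma(M)\ge\gamma_\CC$ for all $M$. Every hyperbolic manifold has a fibred finite covering, by Agol \cite{Ag} and Wise \cite{Wi}. This proves parts (1) and (3) of Theorem \ref{THEOREM}.

\subsection{Step II -- The invariants of a fibred manifold}
Let $M=\Gamma\backslash\HH$ be fibred, with a triangulation $T$. Fix $\eta>0$, and a finite covering $M'=\Gamma'\backslash\HH$ with an $\eta$-uniform triangulation $T'$.

Apply Lemma \ref{L:free} to the complex $T$, and then Proposition \ref{P:sec} with $\Omega=\Gamma'\backslash\Gamma$. Unglue the faces where property (1) fails. Each ungluing makes boundedly many tetrahedra peripheral. Sending $t$ to $\omega(t)\tilde t\subset M'$, we obtain a complex $X$ over the lift of $T$ to $M'$. By \eqref{eq:tower} and Lemma \ref{L:del},
$$|X|=d\,|T|,\qquad g(X)\ge d\,g(M),\qquad b(X)\le\epsilon d,$$
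where $\epsilon$ is as small as we wish.

Corollary \ref{C:base} replaces $X$ by a complex over $T'$, whose multiplicities are $d/[\Gamma:\Gamma']+O(\epsilon d)$. Here and below, the constant in $O(\epsilon d)$ depends on $T$ and $T'$. Delete the non-compact tetrahedra, of which there are at most $\eta d\Vol(M)+O(\epsilon d)$. This leaves a piece $Y$ over $M$. The three numbers
$$d\,g(M)-g(Y),\qquad b(Y),\qquad |\Vol(Y)-d\Vol(M)|$$
are at most $C\eta d\Vol(M)+O(\epsilon d)$, with $C$ universal.

Let $\epsilon\to0$ and then $\eta\to0$. We obtain $g(M)\le\gamma(M)\Vol(M)$, which is part (2).

\subsection{Step III -- The bound for the constant}
We use the following result of \cite[Section 5]{FFM}: there are closed hyperbolic manifolds whose stable complexity, divided by their simplicial volume, tends to $1$. Equivalently, for each $\kappa>0$, some closed hyperbolic manifold $M_2$ has a triangulation $S$ with
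$$|S|\le(1+\kappa)\Vol(M_2)/v_3.$$
This property passes to finite coverings. So we may assume that $M_2$ also has a $0$-uniform triangulation $T_2$.

In Step I we can now use the fixed triangulation $T_2$ throughout. So there are pieces $Y$ over $T_2$ which satisfy \eqref{eq:Y}. Corollary \ref{C:base}, applied to $T_2$ and $S$, and Lemma \ref{L:del} give
$$g(Y)\le\tau\,|S|\,\frac{\Vol(Y)}{\Vol(M_2)}+O(b(Y)).$$
Hence $\gamma_\CC\le(1+\kappa)\tau/v_3$ for all $\kappa>0$. This completes the proof of Theorem \ref{THEOREM}.\qed

\subsection{Step IV -- The coloured Jones polynomials}
Let $r$ be odd and $q=e^{2\pi i/r}$. The $U_q(sl(2))$ category has $r-1$ simple objects, of dimensions $\pm\sin(2\pi n/r)/\sin(2\pi/r)$ with $1\le n\le r-1$. Its multiplicity spaces have dimension at most one. We normalise them so that theta graphs have modulus one. Condition (1) of definition \ref{D:mod} holds with polynomial bounds.

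We use three published results.
\begin{itemize}
\item By \cite{BDKY}, every $6j$-symbol satisfies $\frac{2\pi}r\log|6j|\le v_8+O(\frac{\log r}{r})$.
\item By \cite{DKY}, the figure-eight knot complement satisfies
$$\lim_r\tfrac{2\pi}r\log TV_r(S^3\setminus4_1)=\Vol(S^3\setminus4_1).$$
\item By \cite[Theorem 1.1]{DKY}, for a link $L$ with $n$ components,
$$TV_r(S^3\setminus L)=2^{n-1}\,\frac{4\sin^2(2\pi/r)}{r}\sum_{1\le\mathbf N\le(r-1)/2}\big|J_{L,\mathbf N}(e^{4\pi i/r})\big|^2.$$
\end{itemize}
The first shows that the sequence is moderate, with $2\pi\tau\le v_8$. So $2\pi\gamma_\CC\le v_8/v_3$. The figure-eight knot is fibred, so the second result and Theorem \ref{THEOREM}(2) give $2\pi\gamma_\CC\ge1$.

The statements about $\gamma(M)$ and $TV_r(M)$ follow from parts (3) and (2) of the theorem. Finally, all terms in the third formula are non-negative, so each of them is bounded by the whole sum. This gives the estimate for the coloured Jones polynomials and proves Corollary \ref{C:Jones}.\qed

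\end{document}
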